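\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bs}{\mathbf s}
\newcommand{\bq}{\mathbf q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Mel}{\mathfrak M}

\begin{document}

\title[Euler integrals for periodic pencils]{Euler integral representations of periodic pencils of flat connections}
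\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Etingof and Varchenko raised the question whether every generically irreducible periodic pencil of flat connections with regular singularities is a subquotient of the Gauss--Manin connection of an Euler integral. We prove this for all pencils of rank two, and for pencils of any rank whose {\bf Hodge level} is at most one. The second class contains the one-parameter pencils of rank $N$ whose Hamiltonians, together with the identity, span a field of degree $N$. No rigidity is assumed. The proof uses the fact that the inverse Mellin transform shortens the Hodge filtration. For general one-parameter pencils we do not settle the question, but we reduce it to Simpson's conjecture on integral variations of Hodge structure.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we derive integral formulas for solutions of differential equations from the existence of contiguity relations. Let $X$ be a smooth irreducible complex variety, and let $\nabla(\bs)$, $\bs=(s_1,...,s_n)$, be a family of flat connections on $X$. Following Etingof and Varchenko \cite{EV}, we call it {\bf periodic} if each $\nabla(\bs+\mathbf e_j)$ is carried to $\nabla(\bs)$ by a gauge transformation rational in $\bs$, and {\bf quasi-motivic} if it also has regular singularities. It is a {\bf pencil} if
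$$
\nabla(\bs)=d-s_1B_1-...-s_nB_n .
$$
The model examples of quasi-motivic families are the {\bf motivic} ones. These are the Gauss--Manin connections satisfied by Euler integrals
\begin{equation}\label{euler}
\int_{C_x}\Phi_1^{s_1}\cdots\Phi_n^{s_n}\,\omega ,
\end{equation}
where the $\Phi_j$ are invertible functions on a variety $Y$ fibered over $X$, and $C_x$ is a twisted cycle in the fiber over $x$. In \cite{EV}, Subsection 4.6, the authors raise the converse question: is every generically irreducible quasi-motivic family, possibly after a shift of $\bs$, a subquotient of a motivic family?

We show that the answer is yes, with no shift, for the following generically irreducible quasi-motivic pencils:
\begin{itemize}
\item all pencils of rank two (Corollary \ref{ranktwo});
\item pencils $d-sB$ of any rank $N$ such that the components of $B$ and the identity span a field of degree $N$ over $\CC(X)$ (Theorem \ref{maxvar});
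\item more generally, all pencils of Hodge level at most one (Theorem \ref{main}, our main result);
\item one-parameter orthogonal pencils of odd rank and Hodge level at most two (Theorem \ref{orth}).
\end{itemize}
The Hodge level is the maximal length of the Hodge filtration on the generic rational members of the pencil and on their Galois conjugates. The existence of these filtrations is part of what we prove. In the first three cases $n+1$ integrations suffice in \eqref{euler}. For instance, every irreducible one-parameter quasi-motivic pencil of rank two is solved by double integrals.

In Theorem \ref{main}, linearity in $\bs$ is used only to know that one member, namely $\nabla(0)$, is of geometric origin. So in rank two we get a complete answer for arbitrary families. An irreducible quasi-motivic family of rank two is a subquotient of a motivic family after a shift if and only if one of its members is geometric.

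The problem is to produce the variety $Y$. Suppose that $n=1$. We first write the family as the Mellin transform of a regular holonomic $D$-module on $X\times\mathbb G_m$. We then show that a single geometric member forces this module to come from an integral variation of Hodge structure. Finally, we observe that its Hodge filtration is one step shorter than the range of Hodge indices taken by all the members together. This range may be long even if each member has a short filtration, because the indices move with $s$. We cancel the motion by tensoring the family with the dual of its fiber at one point of $X$. In level one the range becomes $\{-1,0,1\}$. The inverse Mellin transform then has weight one, and so comes from an abelian scheme. The variety $Y$ is a family of curves in this abelian scheme, and $\Phi$ is the coordinate on $\mathbb G_m$.

We do not answer the question in higher level. There our method shows only that, for one-parameter pencils, a positive answer follows from Simpson's conjecture that integral variations of Hodge structure are geometric (Remark \ref{open}).

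Let us mention the closest earlier work. Integral formulas for Knizhnik--Zamolodchikov equations are due to Schechtman and Varchenko \cite{SV}, and for rigid local systems on the line to Katz \cite{K}; see \cite{F} for an extension of Katz's theorem to reductive groups. The use of abelian schemes to prove geometric origin of a single local system is due to Simpson \cite{S2}, Corlette--Simpson \cite{CS} and Langer--Simpson \cite{LaS}; see also \cite{MW}. Applied to the members of a family, that method gives a separate abelian scheme for each rational $\bs$, and does not give a formula \eqref{euler}. We use the algebraic Mellin transform of Loeser and Sabbah \cite{LS}, and our proof of integrality adapts the counting argument of Esnault and Groechenig \cite{EG}. Hodge numbers of convolutions were computed in \cite{DS}, \cite{Ma}, and Lemma \ref{window} below is obtained by averaging a formula of the kind used there.

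Section 2 collects definitions and auxiliary facts. Section 3 constructs the inverse Mellin transform, and Section 4 gives it an integral structure and a Hodge structure. Section 5 contains the proof of the main theorem, and Section 6 its applications.

\section{Preliminaries}

\subsection{Quasi-motivic families}\label{fam}
Our results concern the generic point of $X$. So we assume that $X$ is affine, and we shrink it when convenient. A point is {\bf very general} if it is generic over a countable algebraically closed field of definition of the data at hand. We write $q_j=e^{2\pi is_j}$ and $\bq=(q_1,...,q_n)$.

A {\bf family} is a vector bundle $\cV$ with a flat connection on $X_{\CC(\bs)}$. It is {\bf quasi-motivic} if it has regular singularities and is isomorphic to its pullbacks under the shifts $\bs\mapsto\bs+\mathbf e_j$. It is {\bf irreducible} if it is so over $\overline{\CC(\bs)}$. For $\bs$ outside a hypersurface we have a connection $\cV(\bs)$ on $X$, with monodromy $\rho_\bs$. {\bf Rescaling} by a positive integer $d$ means replacing $\cV(\bs)$ by $\cV(d\bs)$.

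Let $\cV$ be quasi-motivic. The functions ${\rm tr}\,\rho_\bs(\gamma)$ are periodic and holomorphic off a hypersurface. Every coset of $\ZZ^n$ meets the complement of that hypersurface. So the semisimplification $\rho^{ss}_\bs$ is defined for all $\bs\in\CC^n$, and we call it the {\bf member} at $\bs$. Consider a line with integral direction which meets the open set where $\cV(\bs)$ is defined and regular. The semisimplification of the restriction of $\cV$ to this line is quasi-motivic, since a semisimple regular connection is determined by its character.

\begin{definition}
An irreducible family $\cV$ is {\bf submotivic} if, after shrinking $X$, there are a smooth morphism $\pi:Y\to X$, invertible functions $\Phi_1,...,\Phi_n$ on $Y$ and an integer $i$ with the following property. For very general $\bs$, the connection $\cV(\bs)$ is a subquotient of the Gauss--Manin connection on the $i$-th cohomology of the fibers of $\pi$ twisted by $\prod_j\Phi_j^{s_j}$.
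\end{definition}

By spreading out, the same then holds for Zariski generic $\bs$. Being submotivic is not affected by rescaling or by shifting $\bs$ by a rational vector, because we may adjoin roots of the $\Phi_j$ to $Y$.

\begin{lemma}\label{factors}
The composition factors over $\CC(\bs)$ of a quasi-motivic family are irreducible. They become quasi-motivic after a rescaling.
\end{lemma}

\begin{proof}
The shifts permute the factors, so after rescaling they fix each of them. The endomorphism algebra $\Delta$ of a factor is then a finite dimensional division algebra over $\CC(\bs)$ which is isomorphic to its shifts. No nonempty hypersurface in $\mathbb A^n$ is invariant under $\ZZ^n$. Hence the center of $\Delta$ is unramified over $\mathbb A^n$, so it equals $\CC(\bs)$. For the same reason the Brauer class of $\Delta$ is unramified, so it lies in ${\rm Br}(\mathbb A^n)=0$. Thus $\Delta=\CC(\bs)$.
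\end{proof}

\subsection{Integral Hodge local systems}
A local system is {\bf geometric} if, on a dense open set, each of its composition factors is a summand of some $R^ig_*\CC$ with $g$ smooth and projective. A {\bf variation} will mean a polarizable complex variation of Hodge structure. Its {\bf length} is the difference between its largest and smallest Hodge indices. An irreducible local system underlies at most one variation, up to a shift of indices (\cite{D5}, 1.13). These indices have no gaps, by Griffiths transversality, so the length is less than the rank.

\begin{definition}
An irreducible local system $E$ is {\bf integral Hodge} if it is defined over the ring of integers of a number field, and all its conjugates $\sigma E$, $\sigma\in{\rm Aut}(\CC)$, underlie variations. Its {\bf level} is the largest of their lengths. For reducible local systems these terms refer to the composition factors.
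\end{definition}

Geometric local systems are integral Hodge. The next lemma is well known (cf.\ \cite{S2}, \cite{CS}, \cite{LaS}).

\begin{lemma}\label{abelian}
An irreducible integral Hodge local system $E$ is a summand of a polarizable $\ZZ$-variation of Hodge structure. If its level is at most one, then on a dense open set it is a summand of $R^1g_*\CC$ for a family $g$ of smooth projective curves.
\end{lemma}

\begin{proof}
Let $\mathbb E$ be a $\ZZ$-local system such that $\mathbb E_\CC$ is a sum of conjugates of $E$. Make $\mathbb E_\CC$ a variation of some weight. If the level is at most one, use only the types $(1,0)$ and $(0,1)$. The underlying real local system of $\mathbb E_\CC$ is $\mathbb E_{\mathbb R}^{\oplus2}$, and it becomes a real variation, with a polarization $Q$.

A flat form close to $Q$ and of the same symmetry is $Q(u\cdot,\cdot)=Q(u^{1/2}\cdot,u^{1/2}\cdot)$, where $u$ is flat, self-adjoint and close to $1$. So after moving the variation by a flat automorphism we may assume that $Q$ is rational. This proves the first statement. In level at most one we obtain an abelian scheme (\cite{D2}, 4.4.3), and we take a general complete intersection curve in its generic fiber.
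\end{proof}

In particular, integral Hodge local systems have quasiunipotent local monodromies, and Saito's theory \cite{Sai} applies to them. We use it with complex coefficients, as in \cite{DS}, Subsection 3.2.

\subsection{The Mellin transform}\label{mellin}
Let $T=\mathbb G_m$, with coordinate $t$, and let $p:X\times T\to X$ be the projection. Put $s=-t\partial_t$, so that $tf(s)=f(s+1)t$. The {\bf Mellin transform} of a $D_{X\times T}$-module $M$ is
$$
\Mel(M)=\CC(s)\otimes_{\CC[s]}M .
$$
It is an exact functor. It computes the direct image of $M\otimes t^s$ under $p$ over the field $\CC(s)$. On holonomic modules it takes convolution along $T$ to the tensor product. It also takes $M^\vee$, the pullback of the dual module under $t\mapsto t^{-1}$, to the dual. These identifications respect the action of $t$ (see \cite{LS}, Section 1).

We call $M$ {\bf negligible} if $\Mel(M)$ vanishes at the generic point of $X$. The cokernel of $M\to\Mel(M)$ is negligible. So $M$ and $\Mel(M)$ have the same non-negligible simple subquotients.

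Let $M$ be simple, regular holonomic and non-negligible. It is the minimal extension of an irreducible local system $E$ on a smooth subvariety $S\subset X\times T$, which we call its {\bf generic local system}. Let $L_q$ be the local system of flat sections of $d+s\,dt/t$, where $q=e^{2\pi is}$. After shrinking $X$ there are two cases.

(a) $M$ is of {\bf finite type}: $S$ is closed, and finite \'etale over $X$. We put $H_q(E)=p_*(E\otimes L_q)$.

(b) $M$ is of {\bf full type}: $S$ is the complement of a divisor $\Sigma$ which is finite \'etale over $X$, and $E$ is ramified along $\Sigma$. We put
$$
H_q(E)=R^1p_!(j_*E\otimes L_q),\qquad j:S\to X\times T .
$$
The restriction of $E$ to a fiber is semisimple, since the fundamental group of the fiber maps onto a normal subgroup. It has no nonzero summand unramified along $\Sigma$, since such summands would form a subsystem of $E$. So the other $R^ip_!$ vanish, and $H_q(E)$ is a local system of rank
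\begin{equation}\label{rank}
N=\sum_{u\in\Sigma_x}{\rm rank}(g_u-1),
\end{equation}
where the $g_u$ are the local monodromies in a fiber.

In both cases $H_q(E)$ is the specialization of a local system of free $\CC[q^{\pm1}]$-modules. The family $\Mel(M)$ is quasi-motivic, and its member at $s$ is $H_q(E)^{ss}$.

In case (b), let $m_0(q)$ and $m_\infty(q)$ be the multiplicities of the eigenvalue $1$ in the monodromy of $E\otimes L_q$ at $t=0$ and $t=\infty$. For all but finitely many $q$ both vanish, and then $H_q(E)$ is the fiberwise intersection cohomology of $E\otimes L_q$ on $\PP^1$. For $f\in\CC(s)^\times$ put
$$
\nu_q(f)=\sum_{a:\ e^{2\pi ia}=q}{\rm ord}_af .
$$
All $\nu_q(f)$ vanish if and only if $f=c\,h(s+1)/h(s)$ with $c\in\CC^\times$ and $h\in\CC(s)^\times$. Let $\det t$ be the determinant of the matrix of $t$ in a basis of a general fiber $\Mel(M)_x$. Then (cf.\ \cite{LS})
\begin{equation}\label{det}
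\nu_q(\det t)=m_0(q)-m_\infty(q).
\end{equation}
Indeed, both sides are additive in regular holonomic $D_T$-modules and vanish on modules supported at points. So it is enough to consider $D_T/D_TP$ with $P=\sum_{k=0}^mP_k(s)t^k$. In this case $\det t=\pm P_0/P_m$, and $P_0$, $P_m$ are the indicial polynomials at $0$ and $\infty$, up to integer shifts.

\begin{lemma}\label{integrate}
Suppose that the generic local system of $M$ is a subquotient of a Gauss--Manin system of a smooth morphism $Y\to S$, with coefficients in a regular connection $\mathcal L$. Then $\Mel(M)$ is a subquotient of a Gauss--Manin connection of $Y\to X$ with coefficients in $\mathcal L\otimes t^s$.
\end{lemma}

\begin{proof}
The module $M$ is a composition factor of a cohomology module of the direct image of $\mathcal L$ to $X\times T$. Now apply the exact functor $\Mel$.
\end{proof}

\section{Quasi-motivic families as Mellin transforms}

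Let $\cV$ be an irreducible quasi-motivic one-parameter family of rank $N$. A {\bf shift operator} is a bijection $t:\cV\to\cV$ which commutes with $D_X$ and satisfies $tf(s)=f(s+1)t$. It is unique up to a factor in $\CC(s)^\times$, and it makes $\cV$ a $D_{X\times T}$-module.

Let $F=\CC(X)$, let $\cV_F$ be the generic fiber of $\cV$, and let $\mathcal O_\infty\subset F(s)$ be the local ring at $s=\infty$. We say that $t$ has {\bf slope zero} if $\cV_F$ has an $\mathcal O_\infty$-lattice stable under $t^{\pm1}$. By the theory of Newton polygons (\cite{Ke}, Section 14.4), this holds if and only if every vector is killed by a nonzero operator $\sum_{k=0}^mP_k(s)t^k$ with
$$
\deg P_k\le\deg P_0=\deg P_m .
$$
This is the Fuchs condition for regularity at $t=0$ and $t=\infty$.

\begin{theorem}\label{inverse}
After rescaling by $N!$, the family $\cV$ has a shift operator of slope zero. For every such operator, $\cV$ contains a unique simple $D_{X\times T}$-submodule $M$. This module is regular holonomic, and $\Mel(M)=\cV$.
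\end{theorem}

\begin{proof}
{\bf Step 1. The slope.} Over $F((1/s))$, a difference module of rank $N$ is a direct sum of pure modules with slopes in $\frac1{N!}\ZZ$ (\cite{Ke}, Section 14.4). After rescaling, the slopes are integers. Multiplication of $t$ by powers of $s$ shifts all of them, so it suffices to show that they are equal.

Suppose not. Let $A(s):\cV(s)\to\cV(s+1)$ be the flat isomorphism given by $t^{-1}$. Approximate the slope decomposition by a basis of $\cV_F$, multiply $A$ by a power of $s$, and shrink $X$. We may then assume that
$$
A(s,x)\to\begin{pmatrix}A_1(x)&0\\0&0\end{pmatrix},\qquad s\to\infty,
$$
locally uniformly on $X$, where $A_1$ is invertible and both diagonal blocks have positive size. Write $v=(v',v'')$ accordingly. Fix a very general $s_0$. For $v\in\cV(s_0)_x$ put
$$
v_k=A(s_0+k-1)\cdots A(s_0)v,
$$
and let $U_x$ be the space of $v$ with $\|v_k\|^{1/k}\to0$.

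We claim that the spaces $U_x$ form a holomorphic subbundle complementary, at a large time $k_0$, to $\{v''=0\}$. Work on a small ball in $X$. For $k\ge k_0$, the map $A(s_0+k)$ preserves the cone $\|v'\|\ge\|v''\|$, and shrinks its vectors by at most a fixed factor. So a nonzero vector of $U_x$ never enters this cone. For $K>k_0$, the condition $v'_K=0$ defines at time $k_0$ the graph of a contraction $v'=G_K(x)v''$, holomorphic in $x$. By Montel's theorem a subsequence of the $G_K$ converges. Vectors on the limiting graph satisfy $\|v_k'\|\le\|v_k''\|$ for all $k\ge k_0$. For them
$$
\|v_{k+1}\|\le2\|v''_{k+1}\|=o(1)\|v_k\|,
$$
uniformly in $x$. So the limiting graph is $U_x$, which proves the claim.

Let $v$ be a local holomorphic section of $U$, and $\xi$ a vector field. Then $(\nabla_\xi v)_k=\nabla_\xi(v_k)$. The connection matrix of $\cV(s_0+k)$ grows polynomially in $k$. So Cauchy's estimates show that $\nabla_\xi v$ is a section of $U$. Thus $\rho_{s_0}$ is reducible. Since $\cV(s_0)$ is regular and irreducible, this contradicts the Riemann--Hilbert correspondence \cite{D1}.

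{\bf Step 2. Holonomicity.} We use Bernstein's argument. Choose generators $e_i$ of $\cV$ over $\CC(s)[X]$, and finitely many generators of the algebra $D_X$. Let $h(s)$ be a common denominator for the action of these generators and of $t^{\pm1}$ on the $e_i$. Since $t$ commutes with $D_X$, we may apply the powers of $t$ first. So a word of length at most $k$ in the generators of $D_{X\times T}$ sends each $e_i$ into
$$
h(s)^{-k}\prod_{|l|\le k}h(s+l)^{-1}\cdot\sum_j\CC[X][s]_{\le Ck}\,e_j
$$
for a constant $C$. This space has dimension $O(k^{\dim X+1})$. Hence finitely generated submodules of $\cV$ are holonomic. In particular, there is a simple submodule $M$. Irreducibility gives $\Mel(M)=\cV$. The quotient $\cV/M$ is $\CC[s]$-torsion, so $M$ is unique.

{\bf Step 3. Regularity.} By the Fuchs condition, after shrinking $X$ the module $M$ is a connection with regular singularities near $X\times\{0,\infty\}$. So the de Rham functor commutes with the direct image of $M\otimes t^s$ to $X\times\PP^1$. It commutes with proper direct images for all holonomic modules. Therefore, for very general $s$, the monodromy of $\cV(s)$ is computed from the perverse sheaf ${\rm DR}(M)$ as $Rp_*({\rm DR}(M)\otimes L_q)$.

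Let $M'$ be the regular holonomic module with ${\rm DR}(M')={\rm DR}(M)$. The families $\Mel(M')$ and $\cV$ are regular and have the same monodromy for very general $s$. So they are isomorphic. The shift operator $t'$ coming from $M'$ has slope zero, so $t=f(s)t'$ with $\deg f=0$. The rank one difference module defined by $f$ is the Mellin transform of a regular hypergeometric module $\mathcal H$ on $T$. Hence $M$ is a composition factor of a cohomology module of the convolution $M'*\mathcal H$, and is regular.
\end{proof}

\begin{corollary}\label{laurent}
For any quasi-motivic family, the functions ${\rm tr}\,\rho_\bs(\gamma)$ are Laurent polynomials in $\bq$.
\end{corollary}

\begin{proof}
These functions are holomorphic in $\bq\in(\CC^\times)^n$. For $n=1$ the claim follows from Lemma \ref{factors}, Theorem \ref{inverse} and Subsection \ref{mellin}. In general, expand the trace in powers of $q_j$. Fix generic values of the other variables at which no nonzero coefficient vanishes. The case $n=1$ shows that only finitely many coefficients are nonzero.
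\end{proof}

\section{Families with a geometric member}

\subsection{The statement}
Keep the notation of Theorem \ref{inverse}. We call a shift operator {\bf normalized} if it has slope zero and
$$
0\le\nu_q(\det t)<N\quad\text{for all }q\ne1 .
$$
Replacing $t$ by $f(s)t$ adds $N\nu_q(f)$ to $\nu_q(\det t)$. So a normalized operator exists: we prescribe $\nu_q(f)$ for $q\ne1$, and use $\nu_1(f)$ to make $\deg f=0$.

\begin{theorem}\label{hodge}
Suppose that $\rho_0^{ss}$ is geometric and $t$ is normalized. Then the generic local system $E$ of $M$ is integral Hodge. If $M$ is of finite type, then $E$ is geometric.
\end{theorem}

If $M$ is of finite type, then $E$ is a summand of $p^*H_1(E)$, and the theorem is clear. So assume that $M$ is of full type. Shrinking $X$, choose a smooth projective morphism $g$ to $X$ such that all composition factors of $\rho_0^{ss}$ occur in $G=\bigoplus_iR^ig_*\CC$. Let $\cZ$ be the set of isomorphism classes of irreducible local systems $E'$ on $S$, of the same rank as $E$, such that:

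(Z1) the sum \eqref{rank} for $E'$ equals $N$;

(Z2) $H_q(E')$ is irreducible for some $q$, and hence for all but finitely many $q$;

(Z3) the multiplicities for $E'$ satisfy $0\le m_0(q)-m_\infty(q)<N$ for all $q\ne1$;

(Z4) all composition factors of $H_1(E')$ occur in $G$.

\noindent Then $E\in\cZ$ by \eqref{det}. The local system $H_q(E')$ is computed by linear algebra over $\QQ$ from $q$ and the monodromy matrices of $E'$. So $\cZ$ is a constructible subset of the character variety of $S$, and it is stable under ${\rm Aut}(\CC)$. We will show that $\cZ$ is finite and deduce the theorem from this.

\subsection{Higgs fields}
We use the following results of Mochizuki \cite{Mo} and Sabbah \cite{Sab}. A semisimple local system $W$ on a smooth quasi-projective variety has a tame purely imaginary harmonic metric, unique up to automorphisms. So it has a Higgs field $\theta$. If $W$ underlies a variation, this metric is the Hodge metric and $\theta$ is nilpotent.

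The minimal extension of $W$ to a smooth projective compactification underlies a polarized regular purely imaginary twistor $D$-module. This is a module with a $\lambda$-connection, which gives $W$ at $\lambda=1$ and the Higgs bundle at $\lambda=0$. Such modules are flat over the $\lambda$-line and strictly specializable. Their class is preserved by taking cohomology of projective direct images, and by taking graded pieces of the monodromy filtration on nearby cycles (\cite{Sab}, Chapters 3, 4 and 6).

For $|\tau|=1$, let $\tau W$ be the local system obtained by replacing $\theta$ by $\tau\theta$ and keeping the metric. Suppose that $W$ has quasiunipotent local monodromies. Then the residues of $\theta$ are nilpotent, so the metric is purely imaginary for $\tau W$ as well. Moreover, $\tau W$ has the same conjugacy classes of local monodromies as $W$ (\cite{S1}, \cite{Mo}).

\begin{lemma}\label{higgs}
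Let $E'$ be an irreducible local system on $S$ ramified along $\Sigma$, and let $|q|=1$.

(i) The characteristic polynomial of the Higgs field of $H_q(E')^{ss}$ does not depend on $q$.

(ii) If $E'$ has quasiunipotent local monodromies and $|\tau|=1$, then $H_q(\tau E')^{ss}\cong\tau\big(H_q(E')^{ss}\big)$.
\end{lemma}

\begin{proof}
There is an exact sequence
\begin{equation}\label{seq}
0\to I_0\oplus I_\infty\to H_q(E')\to IH_q\to0 .
\end{equation}
Here $IH_q$ is the fiberwise intersection cohomology of $E'\otimes L_q$ on $\PP^1$, and $I_0$, $I_\infty$ are the kernels of the logarithm of monodromy on the unipotent nearby cycles at $t=0,\infty$. Let $\mathcal M_q$ be the twistor module of $E'\otimes L_q$, restricted to $X\times\PP^1$. The harmonic bundle of $H_q(E')^{ss}$ is thus the sum of the direct image of $\mathcal M_q$ and the graded pieces of the corresponding kernels $\mathcal I_0$, $\mathcal I_\infty$ on its nearby cycles. These constructions commute with rotation of $\lambda$. This proves (ii).

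To prove (i), work near $\lambda=0$. Define $\mathcal F_q\subset\mathcal M_q$ to be $\mathcal M_q$ over $X\times T$. Along $t=0$ and $t=\infty$, let it be the step of the Kashiwara--Malgrange filtration just below the one which carries the unipotent nearby cycles. Then
$$
C_q=\big(\mathcal F_q\xrightarrow{\ \lambda t\partial_t\ }\mathcal F_q\big)
$$
is a subcomplex of the relative de Rham complex of $\mathcal M_q$, with the second term identified by means of $dt/t$. By strict specializability, the quotient complex is acyclic on all graded pieces except the unipotent ones. On those, the differential is the canonical map from nearby to vanishing cycles. It is surjective, with kernel $\mathcal I_0$ or $\mathcal I_\infty$, because $\mathcal M_q$ has strict support.

So the direct image of $C_q$ to $X$ is concentrated in degree one, and is an extension as in \eqref{seq}. All these modules are flat over the $\lambda$-line. Hence the direct image of $C_q/\lambda C_q$ is an iterated extension of the Higgs bundles of the composition factors of $H_q(E')$.

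Now write $q=e^{2\pi is}$ with $s$ real. After localization along $t=0,\infty$, the module $\mathcal M_q$ is obtained from $\mathcal M_1$ by adding $\lambda s\,dt/t$ to the connection. This term vanishes at $\lambda=0$, and it only reindexes the Kashiwara--Malgrange filtrations. So $C_q/\lambda C_q$ and $C_1/\lambda C_1$ are built in the same way from different steps of the same filtrations. They therefore differ by finitely many complexes $Q\to Q$, where $Q$ is a Higgs sheaf on $X\times\{0\}$ or $X\times\{\infty\}$. Such a complex has class zero in the Grothendieck group of coherent Higgs sheaves on $X$. Characteristic polynomials are multiplicative in exact sequences, and (i) follows.
\end{proof}

\subsection{Finiteness}

\begin{proposition}\label{finite}
The set $\cZ$ is finite.
\end{proposition}

\begin{proof}
Let $E'\in\cZ$. By (Z4) and Lemma \ref{higgs}(i), the Higgs field of $H_q(E')^{ss}$ is nilpotent for all $|q|=1$. On a compact subset of $X$, the norm of a nilpotent Higgs field of a harmonic bundle is bounded in terms of the rank (\cite{S2}, Lemma 2.7). The flat connection differs from a unitary one by $\theta+\theta^*$. Hence, for each $\gamma\in\pi_1(X)$ and each root of unity $q$, the function
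$$
E'\mapsto{\rm tr}(\gamma,H_q(E'))
$$
is bounded on $\cZ$. It is constructible, so it takes finitely many values.

If $\cZ$ is infinite, it contains an irreducible locally closed curve. Each of our countably many functions is constant on this curve outside a finite set. So infinitely many members of $\cZ$ have the same Mellin transform, up to isomorphism of connections.

Let $M'$ and $M''$ be the modules of two such members. By (Z2) their shift operators differ by a scalar $f(s)$, and $\deg f=0$ since both have slope zero. By (Z3) and \eqref{det}, $\nu_q(f)=0$ for $q\ne1$. Then also $\nu_1(f)=0$, so $f=c\,h(s+1)/h(s)$. By the uniqueness in Theorem \ref{inverse}, $M''$ is the translate of $M'$ by $c^{\pm1}\in T$. Both are ramified along $\Sigma$, so $c$ is a ratio of two points of the finite set $\Sigma_x$. This leaves finitely many choices for $M''$, a contradiction.
\end{proof}

\subsection{Integrality}

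\begin{proposition}\label{integral}
Every member of $\cZ$ is defined over the ring of integers of a number field, and has quasiunipotent local monodromies.
\end{proposition}

\begin{proof}
We follow \cite{EG}, Section 3, with (Z1)--(Z4) in place of rigidity. These conditions make sense over any algebraically closed field of characteristic zero. By Proposition \ref{finite}, the members of $\cZ$ are defined over a number field, and their number $z$ does not depend on the field of coefficients. Since $\pi_1(S)$ is finitely generated, there is a prime $\ell$ such that all of them are integral at all places above $\ell$. Let $\ell'$ be any prime. It suffices to find $z$ members of $\cZ$ over $\overline\QQ_{\ell'}$ which come from \'etale local systems, as these preserve lattices.

Spread out $X$, $\Sigma$, $g$, and normal crossing compactifications of $X$ and $S$. Specialize to a finite field $\kappa$, whose characteristic is different from $\ell,\ell'$ and prime to the orders of the residual $\ell$-adic monodromy groups. Tame local systems on $S_{\bar\kappa}$ pull back fully faithfully to $S$ under the specialization map, and the same holds for $X$. This pullback preserves local monodromies. By tame base change, it commutes with $H_q$ when $q$ is a root of unity of order invertible in $\kappa$.

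So it identifies the tame irreducible local systems on $S_{\bar\kappa}$ of the given rank which satisfy (Z1)--(Z4) with a subset of $\cZ$. With $\ell$-adic coefficients this subset is all of $\cZ$, by the choice of $\kappa$.

Frobenius preserves (Z1)--(Z4). For (Z3), note that it permutes the characters of tame inertia in the same way at $0$ and at $\infty$, and fixes the trivial one. So after enlarging $\kappa$, it fixes all $z$ local systems. They then descend to local systems $\cE_1,...,\cE_z$ on $S_\kappa$ with determinants of finite order (\cite{D4}, 1.3.4 and 1.3.14). Grothendieck's local monodromy theorem gives quasiunipotence.

Fix an isomorphism $\overline\QQ_\ell\cong\overline\QQ_{\ell'}$. By \cite{L} and \cite{Dr}, each $\cE_i$ is pure and has an $\ell'$-adic companion $\cE_i'$, that is, a local system with the same Frobenius characteristic polynomials. As in \cite{EG}, the $\cE_i'$ are tame, geometrically irreducible, and pairwise geometrically non-isomorphic.

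On a curve, pure companions have the same semisimplified local monodromies and the same local $L$-factors at the punctures (\cite{D3}, Theorem 9.8, and \cite{D4}, 1.8.4). Apply this to the fibers of $S_\kappa\to X_\kappa$. It shows that $\cE_i'$ satisfies (Z1) and (Z3), and that $j_*\cE_i$ and $j_*\cE_i'$ have the same trace function. By the trace formula, $H_q(\cE_i)$ and $H_q(\cE_i')$ are companions over any finite extension of $\kappa$ over which $L_q$ is defined. So their geometric composition factors correspond. The same is true for the $\ell$-adic and $\ell'$-adic versions of $G$. Hence $\cE_i'$ satisfies (Z2) and (Z4). The pullbacks of the $\cE_i'$ to $S$ are the required $z$ members of $\cZ$.
\end{proof}

\subsection{Proof of Theorem \ref{hodge}}
Let $E'\in\cZ$ and $|\tau|=1$. By Proposition \ref{integral}, $\tau E'$ is irreducible and has the same local monodromies as $E'$. So it satisfies (Z1) and (Z3). By Lemma \ref{higgs}(ii) it satisfies (Z2). It also satisfies (Z4), since variations are fixed by $\tau$.

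Thus the circle group acts on the finite set $\cZ$. This group is divisible, so the action is trivial. By uniqueness of the harmonic metric, the harmonic bundle of $E'$ is isomorphic to all its rotations. Hence $E'$ underlies a variation (\cite{S2}, Lemma 4.1 and Corollary 4.2). This applies to all conjugates of $E$. Together with Proposition \ref{integral}, it proves the theorem. \qed

\begin{corollary}\label{members}
Suppose that a quasi-motivic family, with any number of parameters, has a geometric member at a rational point. Then its members at all rational points are integral Hodge.
\end{corollary}

\begin{proof}
Move the given point by $\ZZ^n$ into the open set where the family is defined and regular, and join it to any other rational point by a line. Apply Lemma \ref{factors} and Theorem \ref{hodge} to the composition factors of the restriction to this line. The member at the second point is a sum of local systems $H_q(E)^{ss}$, with $E$ integral Hodge and $q$ a root of unity. These are integral. By \cite{Sai}, their conjugates underlie variations.
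\end{proof}

\section{Families of level one}

\subsection{The main theorem}
Corollary \ref{members} allows us to make the following definition. It applies to all quasi-motivic pencils, since their member at $0$ is trivial.

\begin{definition}
Let $\cV$ be a quasi-motivic family with a geometric member at a rational point. We say that $\cV$ has {\bf Hodge level} at most $l$ if there is a nonzero Laurent polynomial $P$ such that $\rho_\bs^{ss}$ has level at most $l$ for all $\bs\in\QQ^n$ with $P(\bq)\ne0$.
\end{definition}

\begin{theorem}\label{main}
Let $\cV$ be an irreducible quasi-motivic family with $n$ parameters which has a geometric member at a rational point. If $\cV$ has Hodge level at most one, then it is submotivic. The fibers of $Y\to X$ can be taken of dimension at most $n+1$.
\end{theorem}

The rest of this section contains the proof.

\subsection{The range of Hodge indices}

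\begin{lemma}\label{window}
Let $\Sigma_0\subset T$ be a finite set, and let $E$ be a variation on $T\setminus\Sigma_0$ with quasiunipotent local monodromies. Assume that no nonzero summand of $E$ is unramified along $\Sigma_0$. Let $a$ and $b$ be its smallest and largest Hodge indices. Then $a$ is a Hodge index of $IH^1(\PP^1,E\otimes L_q)$ for infinitely many roots of unity $q$. The same is true of $b+1$.
\end{lemma}

\begin{proof}
Let $s\in\QQ$ and $q=e^{2\pi is}$. Take the canonical extension of $E\otimes L_q$ to $\PP^1$, with eigenvalues of the residues in $[0,1)$. Let $\overline E{}^a_s$ be its Hodge quotient of index $a$, and let $r$ be the rank of this quotient. By Zucker's theorem (\cite{Z}; see also \cite{DS}, Subsection 2.3),
$$
{\rm gr}^a_F\,IH^1(\PP^1,E\otimes L_q)=H^1(\PP^1,\overline E{}^a_s).
$$
The dimension of this space is at least $-\deg\overline E{}^a_s-r$.

Let $\alpha_1,...,\alpha_r$ and $\beta_1,...,\beta_r$ be the eigenvalues of the residues at $0$ and $\infty$ which belong to $\overline E{}^a_0$. Let $w\ge0$ be the sum of such eigenvalues over the points of $\Sigma_0$. The degree of $\overline E{}^a_s$ plus the sum of all its residue eigenvalues is the integral of the first Chern form of the Hodge metric \cite{S1}. This integral equals $-c$, where $c\ge0$ is a positive multiple of the squared $L^2$-norm of $\theta:E^{a+1}\to E^a$. It does not depend on $s$. Denoting fractional parts by braces, we get
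$$
-\deg\overline E{}^a_s-r=c+w+\sum_{i=1}^r\Big(\{\alpha_i+s\}-\tfrac12\Big)+\sum_{i=1}^r\Big(\{\beta_i-s\}-\tfrac12\Big).
$$
The right hand side is a step function of $s\in\mathbb R/\ZZ$ with mean value $c+w$.

If $c=0$, then $E^a$ is a flat unitary summand of $E$. If also $w=0$, then this summand is unramified along $\Sigma_0$, which is excluded. So $c+w>0$, and the step function is positive on an interval. This proves the claim for $a$. The claim for $b+1$ follows by applying it to $E^*$, since $IH^1(\PP^1,E^*\otimes L_q^{-1})=IH^1(\PP^1,E\otimes L_q)^*(-1)$.
\end{proof}

\subsection{Tensoring with the dual of a fiber}
Let $\cV$ be an irreducible quasi-motivic one-parameter family of rank $N$, rescaled by $N!$. Fix a very general point $x_0\in X$, and put
$$
\cW=\cV\otimes_{\CC(s)}\cV_{x_0}^* .
$$
As a connection, $\cW$ is $\cV^{\oplus N}$. A shift operator of $\cV$ acts on both factors, and its scalar ambiguity cancels. So $\cW$ is canonically a $D_{X\times T}$-module.

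\begin{proposition}\label{kernel}
The module $\cW$ has finitely many non-negligible simple subquotients up to isomorphism, and they are regular holonomic. Suppose that $\cV$ has a geometric member at a rational point, and has Hodge level at most $l$, where $l\ge1$. Then the generic local systems of these subquotients are integral Hodge of level at most $2l-1$.
\end{proposition}

\begin{proof}
Write $\cV=\Mel(M)$ as in Theorem \ref{inverse}, and let $M_{x_0}$ be the restriction of $M$ to $\{x_0\}\times T$. Then $\cW$ is the Mellin transform of the convolution
$$
K=M*_!M_{x_0}^\vee .
$$
So every non-negligible simple subquotient $K'$ of $\cW$ is a composition factor of the cohomology of $K$. This proves the first statement.

A rational shift of $s$ twists all modules by a local system $L_q$ of finite order. So for the second statement we may assume that $\rho_0^{ss}$ is geometric. Choose the shift operator normalized. By Theorem \ref{hodge}, the generic local system $E$ of $M$ is integral Hodge. Let $E'$ be the generic local system of $K'$. It is integral, since the operations defining $K$ can be performed on sheaves of modules over a ring of integers.

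Let $\sigma\in{\rm Aut}(\CC)$, and fix a variation on $\sigma E$. The conjugate $\sigma K$ is built from $\sigma E$ by the same operations, so it is a complex of mixed Hodge modules. Hence $\sigma K'$ is a summand of a weight graded piece of its cohomology. This fixes a variation on $\sigma E'$. In particular, $E'$ is integral Hodge.

For all but finitely many roots of unity $q$, the functor $Rp_!(-\otimes L_q)$ sends each composition factor of the cohomology of $\sigma K$ to a perverse sheaf over the generic point of $X$. So, by the K\"unneth formula, $H_q(\sigma E')$ is a subvariation of
\begin{equation}\label{kunneth}
H_q(\sigma E)\otimes H_q(\sigma E)^*_{x_0}.
\end{equation}
The local system $H_q(\sigma E)$ is the conjugate by $\sigma$ of $H_{\sigma^{-1}(q)}(E)$. So, with finitely many further exceptions, it is irreducible of length at most $l$. Wherever its Hodge indices lie, those of \eqref{kunneth} lie in $[-l,l]$.

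Suppose that $K'$ is of full type. Apply Lemma \ref{window} to the restriction of $\sigma E'$ to a fiber of $p$. It gives $a\ge-l$ and $b+1\le l$. So the length of $\sigma E'$ is at most $2l-1$.

Suppose that $K'$ is of finite type. Then $\sigma E'\otimes L_q$ is a summand of $p^*H_q(\sigma E')$, and hence of $p^*H_q(\sigma E)$. So its length is at most $l\le2l-1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We use induction on $n$. The case $n=0$ is Lemma \ref{abelian}. The case $n=1$ follows at once from Proposition \ref{kernel} with $l=1$ and Lemmas \ref{abelian} and \ref{integrate}. In general we run the same argument with parameters.

Write $\bs=(s,\bs')$ and $k=\CC(\bs')$. Rescale by $N!$, and form $\cW=\cV\otimes\cV_{x_0}^*$ with $x_0$ very general. The shift operators of $\cV$ commute up to scalars, so the induced operators on $\cW$ commute. Thus $\cW$ is a $D_{X\times T}\otimes k$-module which is isomorphic to its shifts in $\bs'$. By the first statement of Proposition \ref{kernel}, applied at a very general $\bs'$, it has finitely many non-negligible simple subquotients, all regular holonomic. Choose one of them, $K'$. After another rescaling, $K'$ is isomorphic to its shifts in $\bs'$. (The variable $s$ need not be rescaled again.)

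The support and the singular locus of $K'$ are invariant under these shifts. The fixed field of the shifts in $k$ is $\CC$, so both are defined over $\CC$. Hence $K'$ is the minimal extension of a quasi-motivic family $\cE$ with parameters $\bs'$, on a smooth irreducible complex variety $S\subset X\times T$. By Lemma \ref{factors}, $\cE$ is irreducible.

We check that $\cE$ satisfies the hypotheses of the theorem. Let $P$ be the Laurent polynomial in the definition of the Hodge level of $\cV$. Consider the following conditions on $\bs'$:
\begin{itemize}
\item the member of $\cV$ at $(s,\bs')$ is irreducible for some $s$;
\item $P(q,\bq')$ is not identically zero as a function of $q$;
\item the member of $\cE$ at $\bs'$ is irreducible, and its minimal extension is non-negligible.
\end{itemize}
Irreducibility of a representation is a Zariski open condition on its character. Non-negligibility is automatic in finite type. In full type it means that some loop $\delta$ around $\Sigma$ acts nontrivially, that is, ${\rm tr}(\delta\gamma)\ne{\rm tr}(\gamma)$ for some $\gamma$. The three conditions hold for very general $\bs'$. So by Corollary \ref{laurent} they hold whenever $P'(\bq')\ne0$, for some nonzero Laurent polynomial $P'$.

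Let $\bs'$ be rational with $P'(\bq')\ne0$. After moving it by $\ZZ^{n-1}$, we may specialize at $\bs'$ the family $\cV$, its shift operator in $s$, and the subquotient $K'$ of $\cW$. Then $\cV(\cdot,\bs')$ is an irreducible quasi-motivic one-parameter family. Its rational members have level at most one, except at finitely many points modulo $\ZZ$. By Lemma \ref{abelian}, those of level at most one are geometric. So Proposition \ref{kernel} applies with $l=1$.

The minimal extension of $\cE(\bs')$ is a non-negligible simple subquotient of $\cW(\cdot,\bs')$. Therefore the member of $\cE$ at $\bs'$ is integral Hodge of level at most one. By Lemma \ref{abelian} it is geometric. Thus $\cE$ has a geometric member at a rational point, and has Hodge level at most one.

By induction $\cE$ is submotivic, for a morphism $Y\to S$ with fibers of dimension at most $n$ and functions $\Phi_2,...,\Phi_n$. As a connection, $\Mel(K')$ is a nonzero subquotient of $\cV^{\oplus N}$. So Lemma \ref{integrate} shows that $\cV$ is submotivic, for the composition $Y\to S\to X$ and $\Phi_1=t$. The fibers of this composition have dimension at most $n+1$. \qed

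\section{Classes of submotivic pencils}

\subsection{Rank two}

\begin{corollary}\label{ranktwo}
Every irreducible quasi-motivic pencil of rank two is submotivic. More generally, an irreducible quasi-motivic family of rank two is submotivic after a shift of $\bs$ if and only if one of its members is geometric.
\end{corollary}

\begin{proof}
The level of an integral Hodge local system is less than its rank. So if there is a geometric member, we shift it to $0$ and apply Theorem \ref{main}. Conversely, a submotivic family has geometric members at Zariski generic rational points.
\end{proof}

\begin{example}
The condition on a geometric member cannot be dropped. The Gauss hypergeometric equation with parameters $(a,b,c)=(s,\frac12,\sqrt2)$ defines an irreducible quasi-motivic family. It has the irrational exponent $1-\sqrt2$ at the origin for every $s$. So it has no geometric member, and no shift of it is submotivic.
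\end{example}

\subsection{Pencils with many Hamiltonians}
Let $d-sB$ be a pencil of rank $N$, and $F=\CC(X)$. Its {\bf Hamiltonians} are the commuting matrices $B(\xi)\in{\rm Mat}_N(F)$, where $\xi$ is a rational vector field on $X$. The following criterion for level one can be checked directly on $B$.

\begin{theorem}\label{maxvar}
Let $d-sB$ be a quasi-motivic pencil of rank $N$. Suppose that the identity and the Hamiltonians span over $F$ a field of degree $N$. Then the pencil is irreducible and submotivic.
\end{theorem}

\begin{proof}
For a one-parameter family, consider $\mathcal O_\infty$-lattices $\Lambda$ in the generic fiber which are stable under all the operators $s^{-1}\nabla_\xi$. These operators act on $\Lambda/s^{-1}\Lambda$ by commuting $F$-linear maps. The semisimplification of this module does not depend on $\Lambda$; we call it the classical limit. For our pencil it is $F^N$ with the operators $-B(\xi)$. This module is simple, so the pencil is irreducible.

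Rescale, and write the pencil as $\Mel(M)$ with a normalized shift operator. By Theorem \ref{hodge}, the generic local system $E$ is integral Hodge. For $\sigma\in{\rm Aut}(\CC)$, let $M^\sigma$ be the simple regular holonomic module with generic local system $\sigma E$.

We claim that $\Mel(M^\sigma)$ has the same classical limit as $\Mel(M)$. Choose a good filtration of $M^\sigma$, and tensor it with $F$. Call the result $\Gamma_k$. Over $F$, the symbol of $s$ vanishes on the characteristic variety only along the zero section. So for large $k$ we have $\Gamma_{k+1}=s\Gamma_k+\Gamma_k$, and $\Gamma_k/\Gamma_{k-1}$ has dimension $N$. Each $\Gamma_k$ is finitely generated over $F[t^{\pm1}]$, and $t$ has slope zero. Hence $\Lambda=\sum_k\mathcal O_\infty s^{-k}\Gamma_k$ is a stable lattice. For large $k$, the natural map $\Gamma_k/\Gamma_{k-1}\to\Lambda/s^{-1}\Lambda$ is surjective, and therefore bijective. So the classical limit is determined by the characteristic cycle, which is the same for $M^\sigma$ and $M$. This proves the claim.

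Next, $\Mel(M^\sigma)$ has no Griffiths transversal filtration with nonzero graded pieces at indices differing by two or more. Otherwise, reduction modulo $s^{-1}$ would give subspaces $0\ne U''\subset U'\ne F^N$ with $B(\xi)U''\subset U'$ for all $\xi$. But $U''+\sum_\xi B(\xi)U''=F^N$ by hypothesis.

Suppose that $M$ is of full type. The values of $s$ for which $\sigma E\otimes L_q$ has the eigenvalue $1$ at $0$ or $\infty$ cut $[0,1]$ into finitely many intervals. On each interval, Zucker's filtered complex which computes $H_q(\sigma E)$ has fixed terms and a differential linear in $s$. So it defines a Griffiths transversal filtration of $\Mel(M^\sigma)$ over $\CC(s)$. This filtration specializes to the Hodge filtration at all but finitely many rational points of the interval. In finite type the same holds for the direct image of the Hodge filtration of $\sigma E$.

It follows that $H_q(\sigma E)$ has length at most one for all but finitely many roots of unity $q$. Since $E$ has finitely many conjugates, the pencil has Hodge level at most one. Now apply Theorem \ref{main}.
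\end{proof}

\begin{example}
For $N=3$, the hypothesis holds if the characteristic polynomial of some Hamiltonian is irreducible over $F$, and two of the Hamiltonians are linearly independent modulo scalars.
\end{example}

\subsection{Orthogonal families}
A symmetric form prevents the Hodge indices from moving with $s$. This allows us to treat one more level.

\begin{theorem}\label{orth}
Let $\cV$ be an irreducible quasi-motivic one-parameter family of odd rank $N$, with a geometric member at a rational point. Suppose that $\cV$ has a nondegenerate flat symmetric bilinear form $Q$, and has Hodge level at most two. Then $\cV$ is submotivic.
\end{theorem}

\begin{proof}
After a shift and a rescaling, we are in the setting of Theorem \ref{hodge}. By Lemma \ref{integrate} it suffices to show that $E$ is geometric. So we may assume that $M$ is of full type.

By Schur's lemma, $t$ preserves $Q$ up to a factor $\mu\in\CC(s)^\times$. Taking determinants gives $2\nu_q(\det t)=N\nu_q(\mu)$. Since $N$ is odd and $t$ is normalized, both sides vanish for $q\ne1$. They also vanish for $q=1$, because $\deg\det t=0$. So $\mu=c\,h(s+1)/h(s)$. Multiplying $Q$ by a rational function of $s$ and $t$ by a constant, we may assume that $\mu=1$. Then $M\cong M^\vee$, by the uniqueness in Theorem \ref{inverse}.

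Fix a variation on a conjugate $\sigma E$. It is unique up to a shift of indices. So the self-duality gives isomorphisms of variations
$$
H_q(\sigma E)\cong H_q(\sigma E)^*(-m)
$$
for all but finitely many roots of unity $q$, with $m$ independent of $q$. With finitely many further exceptions, $H_q(\sigma E)$ is irreducible of length at most two. Its Hodge indices then lie in $[\frac m2-1,\frac m2+1]$. By Lemma \ref{window}, $\sigma E$ has length at most one. So $E$ is geometric by Lemma \ref{abelian}.
\end{proof}

Here the members may have Hodge numbers $(a,b,a)$ with any $a$. The Kuga--Satake construction, which relates such variations to abelian schemes directly, requires $a=1$.

\begin{remark}\label{open}
Let $d-sB$ be any irreducible quasi-motivic pencil. By Theorem \ref{hodge} and Lemma \ref{abelian}, after rescaling it is the Mellin transform of a summand of a polarizable $\ZZ$-variation of Hodge structure. Simpson's conjecture (\cite{S3}, Section 12), in its usual quasi-projective form, says that such summands are geometric. By Lemma \ref{integrate}, it would imply that every such pencil is submotivic. Our unconditional argument stops at level one, because the bound $2l-1$ of Proposition \ref{kernel} leads to abelian schemes only for $l=1$. The first case left open is that of pencils of rank three on a curve.
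\end{remark}

\begin{thebibliography}{LaS}

\bibitem[CS]{CS} K. Corlette, C. Simpson, \emph{On the classification of rank-two representations of quasiprojective fundamental groups}, Compos. Math. 144 (2008).

\bibitem[D1]{D1} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[D2]{D2} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[D3]{D3} P. Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, in: Lecture Notes in Math. 349, Springer, 1973.

\bibitem[D4]{D4} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\bibitem[D5]{D5} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, in: Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987.

\bibitem[DS]{DS} M. Dettweiler, C. Sabbah, \emph{Hodge theory of the middle convolution}, Publ. RIMS 49 (2013).

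\bibitem[Dr]{Dr} V. Drinfeld, \emph{On a conjecture of Deligne}, Moscow Math. J. 12 (2012).

\bibitem[EG]{EG} H. Esnault, M. Groechenig, \emph{Cohomologically rigid local systems and integrality}, Selecta Math. 24 (2018).

\bibitem[EV]{EV} P. Etingof, A. Varchenko, \emph{Periodic and quasi-motivic pencils of flat connections}, arXiv:2401.00636.

\bibitem[F]{F} J. F{\ae}rgeman, \emph{Motivic realization of rigid $G$-local systems on curves and tamely ramified geometric Langlands}, arXiv:2405.18268.

\bibitem[K]{K} N. Katz, \emph{Rigid local systems}, Ann. of Math. Studies 139, Princeton Univ. Press, 1996.

\bibitem[Ke]{Ke} K. Kedlaya, \emph{$p$-adic differential equations}, Cambridge Univ. Press, 2010.

\bibitem[L]{L} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).

\bibitem[LaS]{LaS} A. Langer, C. Simpson, \emph{Rank 3 rigid representations of projective fundamental groups}, Compos. Math. 154 (2018).

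\bibitem[LS]{LS} F. Loeser, C. Sabbah, \emph{\'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes}, Comment. Math. Helv. 66 (1991).

\bibitem[Ma]{Ma} N. Martin, \emph{Middle multiplicative convolution and hypergeometric equations}, arXiv:1809.08867.

\bibitem[MW]{MW} J. Meng, C. Wu, \emph{Privileged ${\rm SL}_3$-local systems are motivic}, arXiv:2610.17173.

\bibitem[Mo]{Mo} T. Mochizuki, \emph{Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules I, II}, Mem. Amer. Math. Soc. 185 (2007), nos. 869, 870.

\bibitem[Sab]{Sab} C. Sabbah, \emph{Polarizable twistor $\mathcal D$-modules}, Ast\'erisque 300 (2005).

\bibitem[Sai]{Sai} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).

\bibitem[SV]{SV} V. Schechtman, A. Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. 106 (1991).

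\bibitem[S1]{S1} C. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990).

\bibitem[S2]{S2} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).

\bibitem[S3]{S3} C. Simpson, \emph{The Hodge filtration on nonabelian cohomology}, in: Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997.

\bibitem[Z]{Z} S. Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. 109 (1979).

\end{thebibliography}

\end{document}
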